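\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathop{\rm Ric}\nolimits}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Regular interiors behind the inner horizon of a black hole:\\
an obstruction without symmetry, and rotating solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a condition that a non-degenerate inner Killing horizon must fulfill in order to enclose a regular core obeying the null energy condition: it cannot contain two disjoint unstable domains. Away from the horizon the core may be time dependent and have no symmetry, and no equation of state is assumed. It follows that no such core exists behind the inner horizon of the Reissner--Nordstr\"om solution if $|q|<\sqrt3\,m/2$, or of the Kerr solution if $|a|\le0.48\,m$ ($0.78\,m$ for circular cores). We show that the first bound is sharp. We also construct smooth, geodesically complete interiors obeying the weak energy condition for every extreme Kerr--Newman black hole with $|a|<|q|$, and for all nearby black holes.
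\end{abstract}

\section{Introduction}

A regular black hole is obtained by removing the singular part of a classical solution and putting some matter in its place. If the hole is charged or rotates, one may try to leave the classical solution intact down to its {\em inner} horizon and to replace only the region behind it, which we will call the {\em core}. For a vacuum hole this is the only room left for matter obeying the dominant energy condition, since such matter cannot appear in the Cauchy development of empty data \cite[Sect.~4.3]{he}.

Elizalde and Hildebrandt \cite{eh} found all the static, spherically symmetric regular interiors with $T^0_0=T^1_1$ that match a Reissner--Nordstr\"om--Kottler exterior without a singular shell. They showed that the null energy condition holds in this family when the density $\rho$ does not increase outwards. The mass $m-q^2/2R$ within the matching radius $R$ is then at least $4\pi R^3\rho(R)/3=q^2/6R$, so that $R\ge2q^2/3m$. This radius fits inside the inner horizon only for $|q|\ge\sqrt3\,m/2$, which is the range of the de Sitter cores of Lemos and Zanchin \cite{lz}. The argument uses staticity, spherical symmetry and the equation of state, and does not tell whether the restriction survives without them.

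Less is known when the hole rotates. The usual procedure is to give the Kerr metric a variable mass \cite{behm}, but the regular models so obtained violate the weak energy condition \cite{bm,ns,tf}, as do their recent extensions \cite{torres,wb}. Among general results, Borde \cite{borde} showed that regularity requires a change of spatial topology, and Li and Xia \cite{lx} derived boundary inequalities from the null energy condition in static regions of any shape. The stability spectrum is known for particular inner and cosmological horizons \cite{bhp,pinheiro}, and area bounds have been derived {\em assuming} that only one mode is unstable \cite{gibbons,pinheiro}.

Here we prove that a restriction on the unstable modes is forced by regularity and the null energy condition alone (Sects.~\ref{s-core}--\ref{s-nec}). This removes the three assumptions of \cite{eh} and applies to rotating holes (Sect.~\ref{s-ex}). In Sects.~\ref{s-junc} and \ref{s-int} we go in the opposite direction and construct cores. To our knowledge, they are the first smooth stationary interiors of rotating extreme Kerr--Newman black holes that obey the weak energy condition. The cases left open are listed in Sect.~\ref{s-fr}, and Sect.~\ref{s-c} contains the conclusions.

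We use $G=c=1$, signature $(-+++)$ and $G_{\alpha\beta}=8\pi T_{\alpha\beta}$, with any cosmological term included in $T_{\alpha\beta}$. The null (NEC) and weak (WEC) energy conditions mean $G(v,v)\ge0$ for null and for causal $v$, respectively. The dominant one (DEC) means $G(v,w)\ge0$ for future causal $v,w$. A condition holds {\em strictly} if equality never occurs for non-zero vectors.

\section{Spacetimes with a regular core}
\label{s-core}

Let $S$ be a closed, connected, orientable spacelike surface in a smooth time-oriented spacetime, with future null normals $l,k$ such that $g(l,k)=-1$. The inner horizon $\cH$ consists of two embedded null hypersurfaces,
\[
\cH^-=\{\exp_p(-Vk):p\in S,\ V\ge0\},\qquad
\cH^+=\{\exp_p(Ul):p\in S,\ U\ge0\}.
\]
We suppose that $\cH$ is the boundary of a closed connected region $\cC$, which near $S$ is the wedge of points $\exp_p(Ul-Vk)$ with $U,V\ge0$. Thus signals enter $\cC$ through $\cH^-$ and leave through $\cH^+$. We call $\cC$ a {\em regular core} if:

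\begin{itemize}
\item[(C1)] Some neighborhood of $\cH$ in $\cC$ is invariant under a one-parameter group of isometries, which fixes $S$ pointwise and acts as the boost $(U,V)\mapsto(e^\tau U,e^{-\tau}V)$.
\item[(C2)] The causal curves between any two compact subsets of $\cC$ stay in $\cC$ and form a compact set in the $C^0$ topology.
\end{itemize}

The first condition says that $\cH$ is a non-degenerate Killing horizon. It holds, for instance, if the metric is that of Kerr--Newman for $r_--\epsilon<r\le r_-$, whatever happens further in. The second is global hyperbolicity of $\cC$ \cite[Sect.~6.6]{he}. It expresses that no singularity is visible in the core, and it is the one that fails in the classical solutions.

The usual stationary models fulfill (C2). There the core is foliated by copies $t={\rm const.}$ of a compact spacelike slice $B$ with boundary $S$, and a causal curve in its interior reaches $\cH^\pm$ only as $t\to\pm\infty$. Every inextendible causal curve through $\cC$ then meets $B$, so that $\cC$ is a causally convex part of the Cauchy development of a slightly larger slice.

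We will need an elementary fact. Near a point of $\cH^+$, choose a function with null level sets which vanishes on $\cH^+$ and is non-negative on $\cC$. It does not increase along future causal curves. Hence a future causal curve in $\cC$ that meets $\cH^+$ follows a generator from then on. The same holds for $\cH^-$ towards the past. In particular, {\em a causal curve in $\cC$ that contains $p\in S$ lies on the two generators through $p$.}

\section{Geometrical properties of the inner horizon}

\subsection{Unstable domains}

Boost invariance implies that both null expansions of $S$ vanish, and that $G(l,l)=G(k,k)=0$. Thus the relation $T^0_0=T^1_1$ holds automatically on $S$, and all observers normal to $S$ measure the same density, $8\pi\rho=G(l,k)$.

Let $D$ and $K_S$ be the connection and Gauss curvature of $S$, and let $\omega(\cdot)=-g(k,\nabla_{\cdot}\,l)$. By \cite[Lemma 3.1]{ams}, the first variations of the expansions are
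\begin{equation}
\delta_{-\psi k}\Theta_l=L\psi,\qquad \delta_{\psi l}\Theta_k=-L^*\psi,
\label{var}
\end{equation}
where
\begin{equation}
L=-D^2+2\,\omega\cdot D+K_S-8\pi\rho+D\cdot\omega-|\omega|^2 .
\label{L}
\end{equation}
The second formula is the time reverse of the first. Time reversal changes the sign of $\omega$, which turns $L$ into its adjoint $L^*$.

On a domain $\Omega\subset S$ with smooth boundary, the Dirichlet problems for $L$ and $L^*$ have the same real principal eigenvalue $\lambda(\Omega)$, with eigenfunctions that are positive in $\Omega$ \cite{bnv,ams}. We call $\Omega$ {\em unstable} if $\lambda(\Omega)<0$. For this it suffices to find $\psi$, positive in $\Omega$ and zero on $\partial\Omega$, with $L\psi<0$, as one sees by integrating against the eigenfunction of $L^*$.

\subsection{Cuts of the horizon}

Consider the cut $V=\psi$ of $\cH^-$. Let $\Theta[\psi]$ be the expansion of its future null normal transverse to $\cH^-$, normalized to have product $-1$ with the generator $-\partial_V$. It is a smooth function of $\psi$ and its first two derivatives. The boost maps this cut to $V=e^{-\tau}\psi$, and its normal to $e^\tau$ times the normal of the new cut. Therefore $\Theta[\psi]=e^\tau\Theta[e^{-\tau}\psi]$. Letting $\tau\to\infty$, we see that the linearization (\ref{var}) is exact. The same applies to $\cH^+$, so that for cuts of any size
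\begin{equation}
\Theta=L\psi\quad\hbox{on }\{V=\psi\}\subset\cH^-,\qquad
\Theta=-L^*\psi\quad\hbox{on }\{U=\psi\}\subset\cH^+ .
\label{cuts}
\end{equation}
The dependence on the cut is studied for more general horizons in \cite{mars}.

\section{Consequences of the null energy condition}
\label{s-nec}

Throughout this section $\cC$ is a regular core obeying the NEC.

\subsection{The first signal between two caps}

We will look for the first light ray joining two surfaces. This device is the Lorentzian form of an argument of Frankel \cite{frankel}, and it underlies proofs of mass positivity \cite{psw} and of topological censorship \cite{cgs}. The new point is that a single horizon supplies both surfaces, as caps whose edges cannot be reached by the ray.

Suppose that $\Omega_1,\Omega_2$ are unstable domains with disjoint closures. Let $\psi_1$ be the principal eigenfunction of $L$ on $\Omega_1$, and $\psi_2$ that of $L^*$ on $\Omega_2$. Define
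\[
C_1=\{\exp_p(-\psi_1k):p\in\overline\Omega_1\},\qquad
C_2(\mu)=\{\exp_p(\mu\psi_2\,l):p\in\overline\Omega_2\},\quad\mu\ge0 .
\]
These caps are compact and have their edges on $S$. By (\ref{cuts}), the rays that enter $\cC$ orthogonally to the interior of $C_1$ have $\Theta<0$. For $\mu>0$, those that arrive orthogonally at the interior of $C_2(\mu)$ have $\Theta>0$.

Let $E$ be the set of those $\mu$ for which a causal curve goes from $C_1$ to $C_2(\mu)$. No such curve meets $S$. If it contained $p\in S$, it would lie on the generators through $p$, and $p$ would belong to $\overline\Omega_1\cap\overline\Omega_2$. In particular $0\notin E$. Moreover, $E$ is closed by (C2).

To see that $E$ is not empty, note that the generator $\xi$ of the boost has $g(\xi,\xi)=-2UV(1+o(1))$ near $S$. By invariance, $\xi$ is timelike on the whole connected region $W=\{U,V>0,\ UV<\epsilon\}$ for some $\epsilon>0$. Take interior points $x_1\in C_1$, $x_2\in C_2(1)$, and nearby points $x_1',x_2'\in W$ with $x_1'\in I^+(x_1)$ and $x_2'\in I^-(x_2)$. Any path from $x_1'$ to $x_2'$ in $W$ becomes timelike when it is dragged fast enough along $\xi$. Hence the boosted point $x_2'$, and with it the boosted point $x_2$, lies in $I^+(x_1)$ for large $\tau$. This means that $e^\tau\in E$.

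Thus $E$ has a least element $\mu_0>0$. Let $\gamma$ be a causal curve from $C_1$ to $C_2=C_2(\mu_0)$. Its endpoints are interior points of the caps. We also have
\begin{equation}
I^+(C_1)\cap J^-(C_2)=\emptyset ,
\label{disj}
\end{equation}
for otherwise the open set $I^+(C_1)$ would meet $C_2(\mu_0)$, and hence $C_2(\mu)$ for some $\mu<\mu_0$.

Now, a causal curve from a spacelike surface to a point can be deformed into a timelike one, unless it is a null geodesic normal to the surface with no focal point before its end \cite[Theorem 10.51]{oneill}. Applying this at both ends, $\gamma$ is a null geodesic normal to both caps, and no interior point of $\gamma$ is focal for either of them. It is transverse to $\cH^\pm$, since a generator would lead it to $S$.

Let $z$ be an interior point of $\gamma$. Near $z$, the normal rays of $C_1$ and of $C_2$ close to $\gamma$ form smooth null hypersurfaces $N_1\subset J^+(C_1)$ and $N_2\subset J^-(C_2)$. Both contain $\gamma$, so they are tangent at $z$. By (\ref{disj}), $N_2$ does not enter the future side of $N_1$. Comparing their second derivatives at the point of contact, as in \cite{galloway}, we get
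\[
\Theta_1(z)\ge\Theta_2(z).
\]
On the other hand, Raychaudhuri's equation and the NEC make both expansions non-increasing along $\gamma$. As $\Theta_1$ starts negative and $\Theta_2$ ends positive, $\Theta_1(z)<0<\Theta_2(z)$. This contradiction proves our main result:

\medskip\noindent
{\bf (A)} {\em If a regular core obeys the NEC, its surface $S$ does not contain two unstable domains with disjoint closures.}

\subsection{Index, density and topology}

Following Galloway and Schoen \cite{gs}, put $L_s=-D^2+K_S-8\pi\rho$, and let $\lambda_1<\lambda_2\le\dots$ be its eigenvalues on $S$. If $\psi$ is the principal eigenfunction of $L$ on $\Omega$ and $Y=\omega-D\ln\psi$, then (\ref{L}) reads $\lambda(\Omega)=D\cdot Y-|Y|^2+K_S-8\pi\rho$. Multiplying by $u^2$, integrating by parts and using $-2uY\cdot Du-|Y|^2u^2\le|Du|^2$, we obtain
\[
\lambda(\Omega)\int u^2\le Q(u)\equiv\int\bigl[|Du|^2+(K_S-8\pi\rho)u^2\bigr],
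\qquad u\in H^1_0(\Omega).
\]
Suppose that $\lambda_2<0$, with eigenfunction $u$. Its positive and negative parts both have $Q<0$. So do $\max(\pm u-\epsilon,0)$ for small regular values $\pm\epsilon$. Their supports provide two unstable domains with disjoint closures, against (A). Hence $\lambda_2\ge0$.

If $S$ is a sphere we may argue as in \cite{gibbons}. By Hersch's lemma \cite{hersch}, there is a conformal map onto the unit sphere whose components $x_i$ are orthogonal to the first eigenfunction. Then $0\le\sum_iQ(x_i)=8\pi+4\pi-8\pi\int\rho$.

Suppose next that $S$ has genus $\mathfrak g\ge1$ and that $\cC$ is {\em spatially compact}, meaning that it deformation retracts onto a compact orientable three-manifold $B$ with $\partial B=S$. By Poincar\'e--Lefschetz duality, the image of $H^1(B)$ in $H^1(S)$ has dimension $\mathfrak g$. So there is a closed one-form $\alpha$ on $B$, with integer periods, which is not exact on $S$. For a large prime $n$, the associated $n$-fold cyclic cover of $\cC$ is a regular core with a connected surface $S_n$. On $S_n$ the angle $\vartheta=(2\pi/n)\int\alpha$ is defined modulo $2\pi$. If $u_1$ is the lifted first eigenfunction, the functions $u=u_1\cos(\vartheta-\vartheta_0)$ span a plane on which
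\[
Q(u)=\lambda_1\int u^2+\int u_1^2\,|D\cos(\vartheta-\vartheta_0)|^2
=\bigl(\lambda_1+O(n^{-2})\bigr)\int u^2 .
\]
Since the second eigenvalue on $S_n$ is non-negative, $\lambda_1\ge0$, and in particular $Q(1)\ge0$. We conclude:

\medskip\noindent
{\bf (B)} {\em For a regular core obeying the NEC, $L_s$ has at most one negative eigenvalue. If $S$ is a sphere, $\int_S\rho\le3/2$. If $S$ has genus $\mathfrak g\ge1$ and the core is spatially compact, $L_s$ has no negative eigenvalue and $\int_S\rho\le(1-\mathfrak g)/2$.}

\medskip
The static patch of de Sitter space attains the value $3/2$, and its hemispheres have $\lambda=0$.

\section{Examples}
\label{s-ex}

\subsection{Non-rotating horizons}

Let $ds^2=-F\,dt^2+dr^2/F+r^2d\Omega^2$ near a zero $r_-$ of $F(r)$ with $F'(r_-)<0$. Then $\omega=0$ and $8\pi\rho\,r_-^2=1-r_-F'(r_-)$, so that $L=L_s=-D^2+F'(r_-)/r_-$. By (B), a regular core obeying the NEC requires $-r_-F'(r_-)\le2$. For $F=1-2m/r+q^2/r^2-\Lambda r^2/3$, eliminating $\Lambda$ with $F(r_-)=0$, this becomes
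\begin{equation}
3m\,r_-\ge2q^2 .
\label{rn}
\end{equation}
If $\Lambda=0$, it is equivalent to $r_+\le3r_-$, that is, to $|q|\ge\sqrt3\,m/2$. Therefore, {\em the threshold of the static family with $T^0_0=T^1_1$ cannot be lowered by any equation of state, deformation or motion of the core.}

For toroidal and hyperbolic charged black holes, $L_s$ is given by the same expression and the constant mode is negative. Their inner horizons thus bound no spatially compact regular core obeying the NEC.

\subsection{The Kerr--Newman horizon}

Let $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2mr+a^2+q^2$, with roots $0<r_-<r_+$. Put
\[
\eta^2=r_-^2+a^2,\qquad \kappa=\frac{r_+-r_-}{2\eta^2},\qquad
{\cal W}=2\kappa r_-+\kappa^2a^2\sin^2\theta .
\]
In ingoing coordinates the inverse metric is given by
\[
\Sigma\,g^{-1}=\Delta\,\partial_r^2+2(r^2+a^2)\,\partial_v\partial_r+2a\,\partial_\varphi\partial_r
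+\partial_\theta^2+\Bigl(a\sin\theta\,\partial_v+\frac{\partial_\varphi}{\sin\theta}\Bigr)^2 .
\]
The generators of $\cH^-$ have constant $\theta$, and we may take $V=e^{-\kappa v}$. The cut $V=\psi(\theta)$ is then $v=v_0(\theta)\equiv-\kappa^{-1}\ln\psi$. Let $\Phi=v-\Phi_0(r,\theta)$ solve the eikonal equation near it, with $\Phi_0(r_-,\theta)=v_0$. On the horizon this equation gives $2\eta^2\Phi_r=-(v_0'^2+a^2\sin^2\theta)$. Using $\Delta'(r_-)=-2\kappa\eta^2$, we find for the expansion of $-\nabla\Phi$
\[
\Theta=-\Box\Phi=-\frac{\kappa(v_0'^2+a^2\sin^2\theta)+2r_--D_0^2v_0}{\Sigma}
=-\frac{(D_0^2+{\cal W})\psi}{\kappa\,\Sigma\,\psi},
\]
where $D_0^2$ is the Laplacian of the unit sphere. By (\ref{cuts}), $L\psi$ has the sign of $-(D_0^2+{\cal W})\psi$.

On the northern hemisphere, the Rayleigh quotient of $\cos\theta$ for $-D_0^2-{\cal W}$ is $2-2\kappa r_--\frac25\kappa^2a^2$. If it is negative, so is the first Dirichlet eigenvalue on a slightly smaller polar cap. The eigenfunction is positive and axisymmetric, so this cap is unstable, and so is its mirror image. By (A), a regular core obeying the NEC requires
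\begin{equation}
\kappa r_-+\tfrac15\kappa^2a^2\le1 .
\label{kn1}
\end{equation}

For $q=0$ and $x=r_-/m$ one has
\begin{equation}
\frac{a^2}{m^2}=x(2-x),\qquad\kappa r_-=\frac{1-x}2,\qquad
\kappa^2a^2=\frac{(1-x)^2(2-x)}{4x}.
\label{kerr}
\end{equation}
The left side of (\ref{kn1}) decreases with $x$ and equals $259/256$ at $x=1/8$. Hence {\em the Kerr solution with $0<|a|\le\sqrt{15}\,m/8\approx0.484\,m$ admits no regular core obeying the NEC.}

\subsection{Circular cores}

A stronger bound holds in the class to which the rotating models of the literature belong. Let the interior of $\cC$ have the stationary, axisymmetric, circular metric
\[
g=-N^2dt^2+X^2(d\varphi-\varpi\,dt)^2+g_2,\qquad N>0,
\]
where $g_2$ is the meridional metric. We assume that its slices are compact with boundary $S$, and that near $r_-$ it is the Kerr--Newman metric in Boyer--Lindquist coordinates.

Let $\hat g$ be the static metric obtained by deleting $\varpi$, and put $\beta=X\,d\varpi/2N$. In corresponding orthonormal frames $(n,e_A,e_\varphi)$, the Kaluza--Klein reduction along $\partial_\varphi$ gives
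\[
\hat R_{nn}=R_{nn}+2|\beta|^2,\qquad
\hat R_{AB}=R_{AB}-2\beta_A\beta_B,\qquad
\hat R_{\varphi\varphi}=R_{\varphi\varphi}+2|\beta|^2 .
\]
For a unit spatial vector $e$, therefore, $\widehat{\Ric}(n+e,n+e)$ is at least the average of $\Ric(n\pm e,n\pm e)$. Thus $\hat g$ inherits the NEC.

Near the horizon set $r=r_--\zeta^2$ and ${\cal A}=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. Then $N^2=\Sigma\Delta/{\cal A}$ and $g_{\zeta\zeta}=4\Sigma/(r_+-r)$. All coefficients are even in $\zeta$, and $N^2/(\zeta^2g_{\zeta\zeta})\to\kappa^2$. So $\hat g$ extends smoothly to a bifurcate horizon in Kruskal coordinates, and it is itself a regular core.

Its operator $\hat L=\hat L_s$ gives the variation of the mean curvature of $S$ within the slice $t=0$. The surface $\zeta={\rm const.}$ has area element $\sqrt{\cal A}\sin\theta\,d\theta\,d\varphi$ and mean curvature $g_{\zeta\zeta}^{-1/2}\partial_\zeta\ln\sqrt{\cal A}$. To first order it lies at the distance $\zeta\,(2\Sigma/\kappa\eta^2)^{1/2}$ from $S$. Since ${\cal A}=\eta^4-2\eta^2{\cal W}\zeta^2/\kappa+O(\zeta^4)$, we get $\hat L\sqrt\Sigma=-{\cal W}/\sqrt\Sigma$, whence
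\[
\hat Q(\sqrt\Sigma\,u)=\eta^2\int\Bigl(u_\theta^2+\frac{\Sigma^2u_\varphi^2}{\eta^4\sin^2\theta}
-{\cal W}u^2\Bigr)\sin\theta\,d\theta\,d\varphi .
\]
This takes the same value on all the functions $u=\sin\theta\cos(\varphi-\varphi_0)$, which span a plane. By (B) the value is non-negative, that is,
\begin{equation}
\kappa r_-+\frac25\kappa^2a^2\le1-\frac{a^2}{\eta^2}+\frac{2a^4}{5\eta^4}.
\label{kn2}
\end{equation}
For $q=0$ the right side is $(4+x+x^2)/10$, which increases with $x$, while by (\ref{kerr}) the left side decreases. At $x=3/8$ the left side exceeds $0.48$ and the right side is less than $0.46$. Hence {\em the Kerr solution with $0<|a|\le\sqrt{39}\,m/8\approx0.781\,m$ admits no circular core of this kind obeying the NEC.}

\section{Junction without a singular shell}
\label{s-junc}

We now turn to existence. It is convenient to match first across a shell \cite{israel}, and then to spread it into a smooth layer, in the spirit of the smoothing of corners in \cite{miao}. Some care is needed because the exterior saturates the energy conditions.

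All objects in this section are invariant under time translations and axial rotations, and the interior has compact slices. Near the timelike matching hypersurface, write the interior ($-$) and exterior ($+$) metrics as $g_\pm=dz^2+h_\pm(z)$. Here $z$ increases outwards, both metrics are extended to small $|z|$, and $h_+(0)=h_-(0)=h_0$. Put
\[
K_\pm=\tfrac12\partial_zh_\pm(0),\qquad J=K_--K_+,\qquad \cS=J-({\rm tr}\,J)\,h_0 ,
\]
so that $\cS/8\pi$ is the surface stress tensor. Assume that $g_\pm$ obey the WEC (or the DEC), and that $\cS$ obeys it strictly on tangent vectors. The projection of a causal vector on the hypersurface is causal and non-zero. Hence $\cS$, extended by zero in the $z$ direction, obeys the condition strictly in four dimensions.

Choose $\phi(z)$, vanishing for $z\ge\epsilon$, with $\phi''=\epsilon^{-1}\phi_0(z/\epsilon)$. Here $\phi_0$ is a smooth even bump of unit integral, positive exactly on $(-1,1)$ and non-increasing on $[0,1]$. Then $\phi(z)+z=\phi(-z)$, and
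\begin{equation}
|\phi'|\le\epsilon\,\phi'',\qquad|\phi|\le\epsilon^2\phi''\qquad(z\ge0).
\label{phi}
\end{equation}
Let $\chi(z/\epsilon)$ be a cutoff equal to $1$ for $z\le-\epsilon/2$ and to $0$ for $z\ge\epsilon/2$. Define $g=dz^2+h$ by
\[
h=h_+-2\phi J+\chi\,(h_--h_+-2zJ).
\]
This metric is smooth and equals $g_\pm$ for $\pm z\ge\epsilon$. Second $z$ derivatives enter the Ricci tensor only through $R_{ab}=-\frac12h''_{ab}+\dots$ and $R_{zz}=-\frac12{\rm tr}\,h''+\dots$, so the term with $\phi''$ contributes $\phi''(\cS+O(\epsilon))$ to the Einstein tensor.

For $|z|\le\epsilon/2$ all other contributions are bounded, because $h_--h_+-2zJ=O(z^2)$, whereas $\phi''$ is of order $1/\epsilon$. For $\epsilon/2\le\pm z\le\epsilon$ we have $h=h_\pm-2\phi(|z|)J$, and (\ref{phi}) gives
\[
G[g]=G[g_\pm]+\phi''\,(\cS+O(\epsilon)).
\]
The light cones of $g$ and $g_\pm$ differ there by $O(\phi(|z|))$, an error that is again absorbed by (\ref{phi}). Thus {\em for small $\epsilon$ the smooth metric $g$ obeys the same energy condition.}

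If the interior obeys the condition strictly, the construction is moreover {\em stable}. Replace $g_+$ by another exterior that obeys the condition and is $C^\infty$-close to it near the hypersurface. Add to $h_-$ the change in $h_0$, multiplied by a fixed cutoff. By compactness, both the interior and $\cS$ remain strict, and the above applies again.

\section{Regular interiors for charged rotating black holes}
\label{s-int}

\subsection{Sharpness of the charge threshold}

Let $\sqrt3\,m/2<|q|\le m$ and $F=1-2m/r+q^2/r^2$. At $R_c=2q^2/3m<m$ we have $F=1-3m^2/4q^2\in(0,1)$, so $R_c<r_-$. Take $R$ slightly larger than $R_c$. Then $R<r_-$, the number $\delta=(3mR-2q^2)/R^2$ is positive, and $n_+\equiv\sqrt{F(R)}<1-\delta$.

For $r\le R$ take, after a rescaling of $t$,
\[
ds^2=-\bigl(\sqrt{1-r^2/\ell^2}+s\bigr)^2dt^2+\frac{dr^2}{1-r^2/\ell^2}+r^2d\Omega^2 .
\]
This is a perfect fluid with $8\pi\rho=3/\ell^2$ and $8\pi(\rho+p)=2s\,\ell^{-2}/(\sqrt{1-r^2/\ell^2}+s)$, so it obeys the DEC strictly for $s>0$. For $s=0$, and with $n_-=\sqrt{1-R^2/\ell^2}$, the surface density and pressure are given by
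\[
8\pi\sigma=\frac{2(n_--n_+)}R,\qquad
8\pi(\sigma+p_s)=\frac1R\Bigl(\frac1{n_-}-\frac{1-\delta}{n_+}\Bigr).
\]
Choose $\ell$ so that $n_-$ is slightly less than $n_+/(1-\delta)$. Then $0<\sigma+p_s<2\sigma$, which is the strict DEC, and this persists for small $s>0$. Section~\ref{s-junc} now gives:

\medskip\noindent
{\bf (C)} {\em Every Reissner--Nordstr\"om black hole with $|q|>\sqrt3\,m/2$, and every Kerr--Newman black hole close enough to it, has a smooth stationary interior obeying the DEC, matched behind the inner horizon.}

\subsection{A family of oblate cores}

To reach rapid rotation we need interiors with the shape of a rotating horizon. With $y=r^2<1$, we start from the spherical metric
\[
g_0=-F_0\,dt^2+\frac{dr^2}f+r^2d\Omega^2,\qquad
F_0=(1-y)\Bigl(1-\frac y4\Bigr),\quad f=F_0\Bigl(1-\frac{2y}5\Bigr)^2 .
\]
Let a dot denote $(1-2y/5)\,d/dr$, and let $(n,e_r,e_\theta,e_\varphi)$ be the static orthonormal frame. The curvature of a static spherical metric (see, e.g., \cite[Sect.~2]{eh}) gives
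\begin{align*}
\Ric_0(n+e_r,n+e_r)&=-\frac{2F_0\ddot r}r=Af,\qquad A\equiv\frac8{5-2y},\\
T\equiv\Ric_0(n+e_\theta,n+e_\theta)&=\frac{2+y\ddot F_0-F_0\ddot y}{2y}
=\frac85+\frac{77}{100}y-\frac65y^2+\frac7{25}y^3,\\
P\equiv\Ric_0(e_\varphi,e_\varphi)&=\frac{1-f-F_0r\ddot r-\dot F_0r\dot r}{y},\qquad
8\pi\rho_0=P-\frac{F_0\ddot r}r .
\end{align*}
Since $f\le1-y$, $\ddot r\le0$ and $\dot F_0\le0$, we have $8\pi\rho_0\ge P\ge1$. The polynomial $T$ is concave on $[0,1]$, so it lies above its chord. Hence
\begin{equation}
T\ge\frac85-\frac{3y}{20}>\frac43,\qquad \frac1T\le\frac58+\frac y{15},\qquad
\frac1A=\frac58-\frac y4 .
\label{bounds}
\end{equation}

Now put $X_0=r\sin\theta$ and $\Gamma=1-bX_0^2$, with $0\le b\le1/3$, and define
\begin{equation}
g=\Gamma\Bigl(-F_0\,dt^2+\frac{dr^2}f+r^2d\theta^2\Bigr)+\frac{X_0^2}\Gamma\,d\varphi^2 .
\label{core}
\end{equation}
This is smooth on the axis and at the center, since $g=\Gamma g_0+b(1+\Gamma^{-1})(X_0^2d\varphi)^2$.

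\subsection{Energy conditions}

For a metric $g_3+X^2d\varphi^2$, the reduction along $\partial_\varphi$ \cite{geroch} reads
\[
R_{ab}=R_{ab}[X^2g_3]-2\,\partial_a\!\ln X\,\partial_b\!\ln X+(\Box\ln X)\,g_{3\,ab},\qquad
\Ric(e_\varphi,e_\varphi)=-\Box\ln X .
\]
The metrics $g$ and $g_0$ have the same $X^2g_3$. Also $d\ln X=\Gamma^{-1}d\ln X_0$, and $\Box=\Gamma^{-1}\Box_0$ on axisymmetric functions. Subtracting the two reductions we get, for a unit spatial vector $e=(e^r,e^\theta,e^\varphi)$,
\begin{align}
\Gamma\Ric(n+e,n+e)={}&Af(e^r)^2+T(e^\theta)^2-C\bigl(\sqrt f\sin\theta\,e^r+\cos\theta\,e^\theta\bigr)^2\nonumber\\
&+(T+\Box_0\ln\Gamma)(e^\varphi)^2,\label{null}\\
\Gamma\,G(n,n)={}&8\pi\rho_0-\tfrac12C\,|dX_0|^2,\label{dens}
\end{align}
where norms refer to $g_0$ and
\[
C=\frac{2b(1+\Gamma)}{\Gamma^2},\qquad
\Box_0\ln\Gamma=\frac{2(1-\Gamma)P}\Gamma-\frac{4b\,|dX_0|^2}{\Gamma^2}.
\]

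Let $w=X_0^2$. Then $|dX_0|^2=f\sin^2\theta+\cos^2\theta\le1-w\le\Gamma^2$. Hence $\Box_0\ln\Gamma\ge-4/3$, and the last coefficient in (\ref{null}) is positive. Likewise, (\ref{dens}) is at least $1-2b\ge1/3$.

By the Cauchy--Schwarz inequality, the first line of (\ref{null}) is positive definite in $(e^r,e^\theta)$ provided that $C(\sin^2\theta/A+\cos^2\theta/T)<1$. From $b\le1/3$ and (\ref{bounds}),
\[
C\le\frac{2(6-w)}{(3-w)^2},\qquad
\frac{\sin^2\theta}A+\frac{\cos^2\theta}T\le\frac58-\frac w4+\frac{y-w}{15}\le\frac{83-38w}{120}.
\]
The product of these bounds is less than one, because
\[
60(3-w)^2-(6-w)(83-38w)=22w^2-49w+42
\]
has negative discriminant.

Finally, the metric being static, $G(n+ve,n+ve)$ is an affine function of $v^2$. We have just seen that it is positive at $v=0$ and at $v=1$, and the estimates are uniform up to the center. Therefore {\em the metrics (\ref{core}) obey the WEC strictly for $r<1$.}

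\subsection{Junction with an extreme exterior}

Let $m^2=a^2+q^2$ and $|a|<|q|$, in units such that $m^2+a^2=1$. Then $a^2<1/3$ and $a^2/m^2<1/2$. In Boyer--Lindquist coordinates substitute $r=m-\epsilon x$, $t=\bar t/\epsilon$ and $\varphi=\bar\varphi+at+2am\bar t$. As $\epsilon\to0$, the metric near $x=1$ converges smoothly to the throat of Bardeen and Horowitz \cite{bh}, here on the inner side of the horizon:
\[
\Sigma_0\Bigl(-x^2d\bar t^{\,2}+\frac{dx^2}{x^2}+d\theta^2\Bigr)
+\frac{\sin^2\theta}{\Sigma_0}\bigl(d\bar\varphi-2am(x-1)\,d\bar t\,\bigr)^2,\qquad
\Sigma_0=1-a^2\sin^2\theta .
\]
On $x=1$ the outward normal is $-\Sigma_0^{-1/2}\partial_x$. The non-zero orthonormal components of the second fundamental form are
\[
(K_+)^n{}_n=-\Sigma_0^{-1/2},\qquad |(K_+)_{n\varphi}|=|a|m\sin\theta\;\Sigma_0^{-3/2}.
\]

Cut the metric (\ref{core}) at $r=R$, with $R<1$ so close to one that $b=a^2/R^2\le1/3$. Multiply it by $R^{-2}$ and rescale $t$. As $\Gamma=\Sigma_0$ on $r=R$, the two induced metrics coincide. With $\nu=\sqrt{f(R)}$, the tensor $K_-$ is diagonal, and
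\[
\sqrt{\Sigma_0}\,\bigl((K_-)^n{}_n,\ (K_-)_{\theta\theta},\ (K_-)_{\varphi\varphi}\bigr)
=\nu\Bigl(\frac{RF_0'}{2F_0}+\frac{R\Gamma'}{2\Gamma},\ 1+\frac{R\Gamma'}{2\Gamma},\ 1-\frac{R\Gamma'}{2\Gamma}\Bigr),
\]
where a prime denotes $\partial_r$. When $R\to1$ we have $\nu\to0$ and $\nu^2RF_0'/2F_0=-27/100+O(\nu^2)$. The non-zero components of $\cS$ thus satisfy
\begin{gather*}
\sqrt{\Sigma_0}\,\cS_{nn}=2\nu,\qquad
\sqrt{\Sigma_0}\,|\cS_{n\varphi}|=\frac{|a|m\sin\theta}{\Sigma_0}\le\frac{|a|}m,\\
\sqrt{\Sigma_0}\,\cS_{\theta\theta}=\frac{27}{100\,\nu}+O(1),\qquad
\sqrt{\Sigma_0}\,\cS_{\varphi\varphi}=\frac{27}{100\,\nu}+O(1).
\end{gather*}
Since $27/50>1/2>a^2/m^2$, the form $\cS$ is positive definite for small $\nu$. In particular it obeys the WEC strictly.

Fix such an $R$. By the stability shown in Sect.~\ref{s-junc}, we may replace the throat by the extreme Kerr--Newman metric itself, with a small $\epsilon>0$. Having fixed $\epsilon$, we may also vary $(m,a,q)$ slightly. The matching radius then remains smaller than $r_-$.

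\subsection{Geodesic completeness}

Insert a copy of the interior in every block $r<r_-$ of the maximal Kerr--Newman extension. A constant combination of $\partial_t$ and $\partial_\varphi$ is timelike in the interior and in the layer, and hence up to some radius $r_2<r_-$ outside them. Choose $r_1<r_2$, also outside them.

Along a geodesic, the norm of the tangent and its product with this Killing field are conserved. They bound the tangent in $r\le r_2$, with the same bound in every copy. Each passage between $r_1$ and $r_2$ therefore takes an affine length bounded from below. So a geodesic of finite affine length eventually stays either in one region $r\le r_2$ or in $r\ge r_1$. In the first case it extends, by compactness of the slices. In the second it extends too, since a Kerr--Newman geodesic is incomplete only if it reaches $\Sigma=0$ \cite{carter}. We arrive at:

\medskip\noindent
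{\bf (D)} {\em For every extreme Kerr--Newman black hole with $|a|<|q|$, and every Kerr--Newman black hole close enough to it, there is a smooth, stationary, axisymmetric, geodesically complete spacetime which obeys the WEC everywhere and coincides with the given one for $r\ge r_1$, where $r_1<r_-$.}

\medskip
The same argument shows that the spacetimes in (C) are complete. In the non-extreme cases, the interiors in (C) and (D) are of the stationary type described in Sect.~\ref{s-core}, so they are regular cores in the sense of (A).

\section{Final remarks}
\label{s-fr}

The bounds (\ref{rn}), (\ref{kn1}) and (\ref{kn2}) concern interiors that preserve the classical inner horizon. If matter reaches the trapped region, as in the uncharged models of \cite{eh}, that horizon is replaced by another one. When the latter is non-degenerate, (A) and (B) restrict its geometry, but no longer the parameters of the exterior.

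For $a=\Lambda=0$ the existence problem is settled, except at the single value $|q|=\sqrt3\,m/2$. For $a\ne0$ a gap remains between our necessary and our sufficient conditions. In particular, we have neither constructed nor excluded a core for the uncharged Kerr solution with $|a|$ close or equal to $m$.

As in the general family of \cite{eh}, the stress tensors in (C) and (D) are defined by Einstein's equations. We have not derived them from a field theory, nor studied their dynamical stability. The obstruction is independent of both issues.

\section{Conclusions}
\label{s-c}

We have studied which inner horizons can enclose a regular core, without assuming staticity, spherical symmetry or $T^0_0=T^1_1$. Under the null energy condition, such a horizon cannot be unstable in two separate places. This bounds its mean density, restricts its topology, and excludes weakly charged non-rotating holes and slowly rotating neutral ones.

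Conversely, the charge threshold is sharp, even under the dominant energy condition. Rapid rotation does not by itself force a violation of the weak energy condition: extreme Kerr--Newman black holes have smooth and complete interiors obeying it for all $|a|<m/\sqrt2$.

\end{document}
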